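\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}[thm]{Step}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\git}{/\!\!/}

\title[Contractions onto Fano models of blow-ups of $\pr^n$]{Fano manifolds with a contraction onto the Fano model of a blow-up of $\pr^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\noindent
A Fano manifold whose Picard number is large compared with its dimension is expected to be a product. Most results in this direction use the \emph{Lefschetz defect} $\delta_X$, the largest codimension in $\mathcal{N}_1(X)$ of the span of the curves contained in a prime divisor. If $\delta_X\geq 4$, then $X$ has a del Pezzo surface as a factor \cite{Cas12}. The case $\delta_X=3$ is described in \cite{CR,CRS}, and the case $\delta_X=2$ is studied in \cite{Cas26}. In dimension $4$ this program has shown that $X$ is a product of surfaces when $\rho_X>9$ \cite{Cas25}. One of its consequences in arbitrary dimension is the following.

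\begin{thm}[\cite{Cas12}]\label{surface}
Let $f\colon X\to Y$ be a contraction of a Fano manifold onto a surface with $\rho_Y\geq 4$. Then $X\cong S\times F$, where $S$ is a del Pezzo surface, and $f$ factors through $S$.
\end{thm}

The reason is that the inverse image of a curve in $Y$ is a divisor with large defect. This argument is not available for targets of higher dimension, which can have large Picard number and Lefschetz defect zero. In this paper we extend Theorem \ref{surface} to the higher dimensional analogues of the del Pezzo surfaces of degree $6$, $5$, and $4$. Two examples enter the statements.

\begin{example}[\cite{Bauer,Mukai,AC}]\label{e1}
Let $n=2m\geq 4$ and $k\in\{n+1,n+2,n+3\}$. The blow-up of $\pr^n$ at $k$ points in general linear position is isomorphic in codimension one to a unique Fano manifold $Y_k$, its \emph{Fano model}, and $\rho_{Y_k}=k+1$. Here $Y_{n+1}$ is the toric del Pezzo variety, $Y_{n+2}$ is the moduli space of $n+3$ ordered points on $\pr^1$, and $Y_{n+3}$ is the moduli space of rank $2$ parabolic bundles on $\pr^1$ with $n+3$ marked points and weights $1/2$. The last one is also the variety of $(m-1)$-planes in a smooth intersection of two quadrics in $\pr^{n+2}$ \cite{Cas15}.
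\end{example}

For $n=2$ the condition $k\geq n+1$ is the condition $\rho_Y\geq 4$ of Theorem \ref{surface}. For $n\geq 6$ there is no Fano model with more than $n+3$ general points \cite{CT}.

\begin{example}\label{e2}
With $n$ and $k$ as above, let $N$ be the anticanonical model of the blow-up of $\pr^{n+1}$ at $k+1$ points in general linear position. Then $-K_N\sim 2L$, where $|L|$ corresponds to the hypersurfaces of degree $m+1$ with multiplicity $m$ at the given points. We denote by $Z_k$ a general member of $|L|$.
\end{example}

\begin{thm}\label{main}
Let $Y=Y_k$ be as in Example \ref{e1}, and let $f\colon X\to Y$ be a contraction of a Fano manifold of any dimension, with general fiber $F$. Then
$$X\cong X'\times F,$$
and $f$ is the projection followed by a birational morphism $X'\to Y$. This morphism is either an isomorphism, or an elementary contraction sending a divisor onto a subvariety of codimension $2$. In particular $\rho_{X'}\leq k+2$.
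\end{thm}

No assumption is made on the special fibers of $f$, on its relative Picard number, or on the small contractions of $X$. The conclusion is stronger than for surfaces, since the Picard number of $X'$ exceeds that of $Y$ by at most one. The bound is sharp.

\begin{thm}\label{sharp}
Let $n\geq 6$. Then $Z_k$ is a Fano $n$-fold with $\rho=k+2$, and it is not a product. It is the blow-up of $Y_k$ along a smooth irreducible subvariety of codimension $2$ with trivial canonical bundle. The variety $Z_{n+3}$ has Picard number $n+5$ and Lefschetz defect $0$.
\end{thm}

For instance, a general quartic $6$-fold with ten triple points is birational to a Fano $6$-fold with $\rho=11$ and $\delta=0$. Among Fano $n$-folds with $\delta=0$ that are not products, the largest Picard number that we have found in the literature for $n\geq 6$ is $n+4$, attained by $Y_{n+3}$. See Remark \ref{four} for $n=4$.

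\begin{corollary}\label{maximal}
Let $n\geq 6$. Every contraction of a Fano manifold onto $Z_k$ is a projection $Z_k\times F\to Z_k$.
\end{corollary}

These results concern the targets listed above. We do not prove the expected bound $\rho_X\leq\frac92\dim X$, nor a structure theorem for arbitrary Fano manifolds with small contractions. We also do not classify the possible $X'$, and we do not treat the Fano model of the blow-up of $\pr^4$ at $8$ points \cite{CCF}.

\medskip

Here is the idea of the proof. The variety $Y$ has many fibrations in conics, each with finitely many reducible fibers. The reducible fibers force $f$ to be trivial over the general conic, so the conics lift to $X$. The degenerations of the lifted conics control the exceptional divisors of $f$, and there turns out to be at most one, say $E$. The divisor $-K_X+f^*K_Y+E$ then has degree zero on every component of every lifted conic, and $X'$ is obtained as an equivalence class for chains of such curves.

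The use of divisors covered by curves of anticanonical degree one follows \cite{Cas08,Cas12}, and Step \ref{trivial} is close to \cite[Prop.~3.1]{Wat}. Fano blow-ups of the $4$-folds $Y_k$ along surfaces were first studied in \cite{CS}.

\subsection*{Notations}
All varieties are complex, and $\equiv$ denotes numerical equivalence. A \emph{contraction} is a surjective morphism with connected fibers between normal projective varieties. A prime divisor is \emph{exceptional} for a contraction if its image has codimension at least $2$.

A \emph{line} in a Fano manifold $X$ is a rational curve $\ell$ with $-K_X\cdot\ell=1$. The lines form finitely many maximal irreducible families. Each family is proper, has dimension at least $\dim X-2$, and does not cover $X$ \cite[Ch.~II]{Kol}.

\section{Proof of the main result}
\subsection{Preliminaries}\label{prel}
The points of $Y=Y_k$ are stable configurations of $r$ \emph{flags} $z_1,\dots,z_r$, in the following sense.
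\begin{enumerate}[$\bullet$]
\item If $k=n+1$, then $r=n+1$ and $Y=(\pr^1)^r\git\C^*$. Stability means that at most $m$ flags equal $0$ and at most $m$ equal $\infty$.
\item If $k=n+2$, then $r=n+3$ and $Y=(\pr^1)^r\git\mathrm{PGL}_2$. Stability means that at most $m+1$ flags coincide.
\item If $k=n+3$, then $r=n+3$, and distinct points $p_1,\dots,p_r\in\pr^1$ are fixed. A configuration is a bundle $V$ of rank $2$ and degree $0$ on $\pr^1$, with one-dimensional subspaces $z_i\subset V_{p_i}$. Stability means that every line subbundle $M$ satisfies
$$s(M):=\deg V-2\deg M+\tfrac r2-\#\{i\,|\,M_{p_i}=z_i\}>0.$$
\end{enumerate}
We refer to \cite{Bauer,Mukai,AC,AFKM} for the standard facts recalled next; in the first two cases they are read directly from the quotient.

Consider the configurations where a set $I$ of $m$ flags lies at $0$ (or at $\infty$), respectively where a set $I$ of $m+1$ flags coincide, respectively where $I$ is the set of flags lying in a subbundle with $s(M)=1/2$. Each such condition defines a copy of $\pr^m$ in $Y$; in the third case it is a projectivized space of extensions. We call it a \emph{plane} with index set $I$. Distinct planes have finite intersection.

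Let $x_i\in\Pic(Y)$ be the line bundle whose fiber is the tangent space at $z_i$ of the projective line in which $z_i$ varies. It restricts to $\ol(-1)$ on a plane with $i\in I$, and to $\ol(1)$ on the other planes.

Forgetting $z_i$ gives a contraction $\pi\colon Y\to B$ onto the space of semistable configurations of $r-1$ flags. Over the stable locus, $B$ is smooth and $\pi$ is a smooth $\pr^1$-fibration; we call these fibers \emph{ordinary}. The strictly semistable points form a non-empty finite set, and we call them and their fibers \emph{special}. A special fiber is a union of two planes, and each $j\neq i$ belongs to exactly one of their index sets. The planes that occur are those with $i\notin I$.

When $k=n+3$ there is also the elementary transformation at $p_i$. It replaces $V$ by $V'=\ker(V\to V_{p_i}/z_i)$ and $z_i$ by $\ker(V'_{p_i}\to V_{p_i})$. It identifies $Y$ with the moduli space in degree $-1$, replaces $x_i$ by its dual, and commutes with all operations at the other marked points. Forgetting the $i$-th flag after this transformation gives a second contraction of the same kind, whose special fibers consist of the planes with $i\in I$.

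We call all these contractions the \emph{fibrations} of $Y$, and $i$ their \emph{index}. An irreducible closed subset $Z\subset Y$ is \emph{transverse} to $\pi$ if the fiber through its general point is ordinary and is not contained in $Z$. The proof of Theorem \ref{main} rests on the following properties.

\begin{proposition}\label{fibr}
\begin{enumerate}[$(a)$]
\item For every fibration $\pi\colon Y\to B$ we have $\rho_B=1$. If $\gamma$ is the class of an ordinary fiber, then no irreducible curve in a special fiber has class proportional to $\gamma$.
\item Every irreducible closed subset $Z\subsetneq Y$ is transverse to some fibration, unless $Z$ is a point of a special fiber.
\item Let $A\subset Y$ be irreducible of codimension $2$, and suppose that $\pi(A)$ is a divisor containing no special point. Then $A$ is transverse to every fibration whose index differs from that of $\pi$.
\end{enumerate}
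\end{proposition}

\begin{proof}
$(a)$ Let $\pi$ have index $i$. For $j\neq i$ we have $x_j\cdot\gamma=0$, while $x_j$ has non-zero degree on every curve in a plane. This gives the second assertion.

Let $k\leq n+2$. A line bundle on $B$ comes from a linearized bundle $\ol(a_1,\dots,a_{r-1})$ with weight zero at every strictly polystable configuration. Thus $\sum_{j\in I}a_j-\sum_{j\notin I}a_j$ is a constant, fixed by the linearization, as $I$ ranges over the halves of the index set. The constant must be zero and the $a_j$ must be equal, so $\rho_B=1$.

Let $k=n+3$. The class $x_j$ has degrees $2$ and $-2$ on the ordinary fibers of index $j$ and degree $0$ on the other ordinary fibers, while $-K_Y$ has degree $2$ on all of them. Hence $-K_Y,x_1,\dots,x_r$ is a basis of $\Pic(Y)\otimes\Q$. The elementary transformations at two points $p_j,p_l$ with $j,l\neq i$ give an automorphism of $Y$ which permutes the fibers of $\pi$ and changes the signs of $x_j$ and $x_l$. Therefore a class that is trivial on all special fibers involves no $x_j$ with $j\neq i$. If it is also trivial on $\gamma$, it is determined up to a scalar.

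$(b)$ Suppose that $Z$ has positive dimension and lies in a plane $P$. Its general point lies on no other plane, so by $(a)$ it is transverse to any fibration that does not contract $P$.

Suppose next that $Z$ lies in no plane and is transverse to no fibration. Then $Z$ contains every ordinary fiber that it meets. Starting from a general point of $Z$, we can move the flags to general position, one at a time, without leaving $Z$. This gives $Z=Y$ if $k\leq n+2$, or if $k=n+3$ and the bundle at the general point of $Z$ is trivial. Otherwise this bundle is $\ol(a)\oplus\ol(-a)$ with $a\geq 1$. With general flags, the elementary transformation at $p_1$ turns it into $\ol(a-1)\oplus\ol(-a)$. Moving the new flag to general position and transforming back, we reach a point of $Z$ with bundle $\ol(a-1)\oplus\ol(1-a)$. This contradicts semicontinuity.

$(c)$ Every plane meets a special fiber of $\pi$: it lies in a special fiber of a fibration with another index, and $\pi$ contracts one of the two planes of that fiber. Since $\dim A\geq m$, it follows that $A$ lies in no plane.

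Let $\pi'$ be a fibration with another index, with fiber class $\gamma'$. If $A$ is not transverse to $\pi'$, then it is covered by ordinary fibers of $\pi'$. Operations on different flags commute, so the same holds for the divisor $\pi^{-1}(\pi(A))$, which therefore has degree $0$ on $\gamma'$. But $\pi(A)$ lies in the smooth locus of $B$, so it is Cartier, and it is ample by $(a)$. Since $\pi$ does not contract $\gamma'$, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Set $t:=\dim F$. Given a fibration $\pi\colon Y\to B$ with fiber class $\gamma$, we write $g:=\pi\circ f$, and we call a line $\ell\subset X$ \emph{horizontal} if $f_*\ell\equiv\gamma$. By Prop.~\ref{fibr}$(a)$, a horizontal line maps isomorphically onto an ordinary fiber. Families of lines are proper, so the image in $B$ of all horizontal lines is a closed set containing no special point.

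We will use the following remark. A family of sections of $f$ over an ordinary fiber $C$, parametrized by a smooth complete curve $T$, gives a morphism $T\times C\to X$. By the rigidity lemma, if the sections have a common point, then the family is constant.

\begin{step}\label{lines}
A maximal family of horizontal lines $\ell$ covers a prime divisor $G$, and $G\cdot\ell\geq-1$. Every horizontal line contained in $G$ is numerically equivalent to $\ell$.
\end{step}

\begin{proof}
By the remark, only finitely many horizontal lines pass through a given point. The family has dimension at least $\dim X-2$ and does not cover $X$. So it has dimension exactly $\dim X-2$, and it covers a divisor $G$.

Since $G$ is a local complete intersection and the general $\ell$ meets its smooth locus, $\ell$ moves inside $G$ in a family of dimension at least
$$-K_G\cdot\ell+\dim G-3=\dim X-3-G\cdot\ell$$
by \cite[Th.~II.1.3]{Kol}. Hence $G\cdot\ell\geq-1$.

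Let $\ell'\subset G$ be a horizontal line that is not in the family, and set $C=f(\ell')$. The members meeting $\ell'$ lie over $C$, so $\ell'$ is in the image of a morphism $T\times C\to X$ as above. Thus $\ell'\equiv a\ell+b\Gamma$, where $\Gamma$ is a curve contracted by $f$. Applying $f_*$ gives $a=1$, and intersecting with $-K_X$ gives $b=0$.
\end{proof}

\begin{step}\label{trivial}
For a general fiber $C$ of $\pi$, the morphism $X_C:=f^{-1}(C)\to C$ is the projection of a product.
\end{step}

\begin{proof}
The variety $X_C$ is a Fano manifold with $K_{X_C}=K_{X|X_C}$, and $X_C\to C$ has a section by \cite{GHS}. Let $d$ be the least anticanonical degree of a section. No horizontal line lies over $C$, so $d\geq 2$.

Let $S$ be an irreducible component of the space of sections of degree $d$. It is proper by the minimality of $d$, and $\dim S\geq d-2+t$. By the remark, the evaluation $S\times C\to X_C$ is finite. Hence $d=2$, and the evaluation is surjective.

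The pullback of $-K_{X_C/C}$ to $S\times C$ is trivial on the curves $\{s\}\times C$ and ample on $S\times\{c\}$. Therefore $-K_{X_C/C}$ is nef, and it defines a contraction $X_C\to F'$. This contracts the sections in $S$ and is finite on the fibers over $C$, so its general fiber is a single section. Then $X_C\to C\times F'$ is finite and birational, hence an isomorphism.
\end{proof}

Let $\mathcal{C}_\pi$ be the closure, in the Chow variety of $X$, of the family of constant sections given by Step \ref{trivial}. Its members cover $X$. They are connected cycles of rational curves, of anticanonical degree $2$, whose pushforward has class $\gamma$. Exceptional divisors of $f$ have degree $0$ on them, because the general fiber of $\pi$ avoids any given subset of codimension $2$. By Prop.~\ref{fibr}$(a)$, every member is of one of the following types:
\begin{enumerate}[(I)]
\item an irreducible curve mapping onto an ordinary fiber;
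\item $\ell+v$, where $\ell$ is a horizontal line and $v$ is a line contracted by $f$;
\item a sum of two lines over a special fiber, each of degree $1$ with respect to $-f^*K_Y$.
\end{enumerate}

\begin{step}\label{pairs}
Let $E$ be an exceptional prime divisor of $f$. Then $f(E)$ is transverse to some fibration. For every such fibration $\pi$, there is a proper irreducible family of cycles $\ell+v$ of type {\rm (II)} such that the lines $v$ cover $E$, and $E\cdot\ell>0$. Moreover $g(G)=g(E)$, where $G$ is the divisor covered by a maximal family containing the lines $\ell$.
\end{step}

\begin{proof}
Lines do not cover $X$, so every line through a general point $x\in E$ is contained in $E$. If $f(E)$ were a point of a special fiber, a cycle of type (III) through $x$ would give a line in $E$ that is not contracted by $f$. Hence Prop.~\ref{fibr}$(b)$ gives the first assertion.

Let $f(E)$ be transverse to $\pi$, and take a member of $\mathcal{C}_\pi$ through $x$. It maps onto an ordinary fiber not contained in $f(E)$. It has degree $0$ on $E$, so it cannot be of type (I). Thus it is of the form $\ell+v$, with $x\in v\subset E$ and $\ell\not\subset E$, and $E\cdot\ell>0$. As $x$ varies we obtain the required family. Every deformation of $\ell$ meets $E$, which gives $g(G)\subseteq g(E)$; the opposite inclusion is clear.
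\end{proof}

\begin{step}\label{codim}
For every exceptional prime divisor $E$, the image $f(E)$ has codimension $2$, is transverse to all fibrations, and is disjoint from all special fibers.
\end{step}

\begin{proof}
Suppose first that $A=f(E)$ has codimension $2$. Whenever $A$ is transverse to $\pi$, Step \ref{pairs} shows that horizontal lines lie over all of the divisor $\pi(A)$, so this divisor contains no special point. Applying Prop.~\ref{fibr}$(c)$ twice, we see that $A$ is transverse to all fibrations, and the statement holds for $E$.

Now suppose that some exceptional divisor has image of codimension at least $3$. Among these choose $E$ with $\dim f(E)$ maximal, and take $\pi$ and $G$ as in Step \ref{pairs}. Then $f(G)=\pi^{-1}(g(E))$ has dimension $\dim f(E)+1\leq n-2$, so $G$ is exceptional. By the choice of $E$, the image $f(G)$ has codimension $2$. But it is not transverse to $\pi$, contradicting the first part.
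\end{proof}

\begin{step}\label{unique}
Either $f$ has no exceptional divisor and there are no horizontal lines, or $f$ has exactly one exceptional prime divisor $E$, and $E\cdot\ell=1$ for every horizontal line $\ell$ of every fibration.
\end{step}

\begin{proof}
Every prime divisor of $Y$ dominates the base of some fibration, by Prop.~\ref{fibr}$(b)$. So Step \ref{trivial} shows that $f$ is smooth over the complement of a closed subset of codimension at least $2$.

Fix $\pi$, and let $G$ and $\ell$ be as in Step \ref{lines}. By Step \ref{codim}, $G$ is not exceptional. Hence $\Delta:=g(G)$ is a prime divisor in the smooth locus of $B$, and
\begin{equation}\label{pullback}
g^*\Delta=G+\sum_E a_EE,\qquad a_E\geq 1,
\end{equation}
where $E$ ranges over the exceptional prime divisors with $g(E)=\Delta$. In particular $\Delta$ determines $G$, and by Step \ref{lines} it determines the class of $\ell$.

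We claim that the sum is not empty. Otherwise the fiber $\Phi$ of $g$ over a general point of $\Delta$ lies in $G$. Each component of $\Phi$ is then a finite image of a $\pr^1$-bundle whose fibers are horizontal lines. The class $\Lambda=-K_X+\frac12f^*K_Y$ has degree $0$ on these lines, so it comes from the base of the bundle, and $\Lambda^{t+1}\cdot\Phi=0$. However $g$ is flat over the general point of $\Delta$, and $\Lambda$ is ample on the general fiber of $g$ by Step \ref{trivial}. This proves the claim.

By Step \ref{pairs}, every $E$ in the sum has $E\cdot\ell\geq 1$. We intersect \eqref{pullback} with $\ell$ and use $G\cdot\ell\geq-1$. It follows that the sum has exactly one term, and that
$$E\cdot\ell=1,\qquad G\cdot\ell=-1.$$
By Steps \ref{pairs} and \ref{codim}, every exceptional divisor occurs in this way for some $\Delta$. It remains to show that $\Delta$ is unique.

Suppose that $\Delta_1\neq\Delta_2$ both occur, with associated $G_i,E_i,\ell_i$, and with lines $v_i$ as in Step \ref{pairs}. The general $\ell_2$ and $v_2$ do not lie over $\Delta_1$, so $G_1\cdot\ell_2=G_1\cdot v_2=0$. In particular $\ell_1\not\equiv\ell_2$.

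Since $\rho_B=1$, the divisors $\Delta_1$ and $\Delta_2$ meet. Take a line $\ell_1\subset G_1$ over a common point. It lies in $G_2\cup E_2$, and it is not contained in $G_2$ by Step \ref{lines}. So it lies in $E_2$, and it meets a connected cycle $\ell_2+v_2$. Both components of this cycle have degree $0$ on $G_1$, so both lie in $G_1$. Step \ref{lines} now gives $\ell_2\equiv\ell_1$, a contradiction.
\end{proof}

We set $E=0$ when $f$ has no exceptional divisor. Let $A:=f(E)$, possibly empty, and
$$D:=-K_X+f^*K_Y+E.$$
By Steps \ref{codim} and \ref{unique}, $D$ has degree $0$ on every horizontal line and on every component of every member of $\mathcal{C}_\pi$, for all $\pi$.

Call two points of $X$ equivalent if they are joined by a connected chain of horizontal lines and members of the families $\mathcal{C}_\pi$. By the theorem of Campana and Koll\'ar--Miyaoka--Mori \cite[Th.~IV.4.16]{Kol}, there are a dense open subset $X^0\subseteq X$ and a proper morphism $q\colon X^0\to Q$ whose fibers are equivalence classes. A general fiber $X'$ of $q$ is a Fano manifold, with $K_{X'}=K_{X|X'}$. Every curve in $X'$ is numerically a linear combination of components of the generating cycles \cite[Prop.~IV.3.13.3]{Kol}, so $D_{|X'}\equiv 0$.

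\begin{step}\label{birational}
The morphism $X'\to Y$ is birational, and it is an isomorphism over $Y\smallsetminus A$.
\end{step}

\begin{proof}
The image $f(X')$ contains a general point of $Y$ and every ordinary fiber that it meets. So $f(X')=Y$ by Prop.~\ref{fibr}$(b)$. Since $D$ is ample on the fibers of $f$ over $Y\smallsetminus A$, the morphism $X'\to Y$ is finite there.

Its ramification divisor is numerically equivalent to $E_{|X'}$, and hence has intersection $0$ with $(f^*K_Y)^{n-1}$. Thus it maps into codimension at least $2$, and $X'\to Y$ is \'etale over $Y\smallsetminus A$. This open set is simply connected, because $Y$ is Fano.
\end{proof}

\begin{step}\label{product}
We have $X\cong X'\times F$ over $Y$, and $X'\to Y$ is as in Theorem \ref{main}.
\end{step}

\begin{proof}
By Step \ref{birational}, $(f,q)\colon X\dashrightarrow Y\times Q$ is birational. Choose a dense open set $U\subset Y$ such that, for $y\in U$, the map $q$ is birational on $F_y=f^{-1}(y)$ and Step \ref{trivial} applies to the fiber through $y$ of every fibration. We obtain birational maps $F_y\dashrightarrow F_{y'}$ for $y,y'\in U$. They are isomorphisms when $y$ and $y'$ lie on a common fiber of a fibration.

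Fix $y_0\in U$ and set $F=F_{y_0}$. The points reached from $y_0$ by moving inside $U$ along a fixed sequence of fibrations form an irreducible constructible set. When its dimension is maximal, its closure is transverse to no fibration, so it is $Y$. Hence we get a birational map
$$\psi=(f,q)\colon X\dashrightarrow Y\times F$$
which is an isomorphism on the general fiber of $f$. Since $q$ contracts the constant sections, $\psi$ restricts to an isomorphism $X_C\to C\times F$ for the general fiber $C$ of any fibration. Every prime divisor of $Y$ dominates the base of a fibration, so $\psi$ is an isomorphism over the complement of a closed subset of $Y$ of codimension at least $2$.

If $E=0$, then $X'\cong Y$, and $X\dashrightarrow X'\times F$ is an isomorphism in codimension one. We show that the last statement also holds when $E\neq 0$. Write $K_X=f^*K_Y+q^*K_F+aE$. The variety $X'$ surjects onto $Y$, so it meets the divisor $G$ of \eqref{pullback} and contains a horizontal line $\ell$. Intersecting with $\ell$ gives $-1=-2+a$. So $E$ has discrepancy $1$ over the smooth variety $Y\times F$. Its center must have codimension $2$, hence it is $A\times F$, and $E$ is the divisor obtained by blowing up the generic point of this center.

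On the other hand, Step \ref{unique} applies to the contraction $X'\to Y$. Since $K_{X'/Y}\cdot\ell=1$, this contraction has exactly one exceptional divisor, of discrepancy $1$. By Step \ref{birational} its center is $A$. Thus $X$ and $X'\times F$ extract the same divisor over $Y\times F$.

In both cases $X\dashrightarrow X'\times F$ is an isomorphism in codimension one between Fano manifolds. It identifies the anticanonical rings, so it is an isomorphism.
\end{proof}

Theorem \ref{main} is proved.

\begin{proof}[Proof of Cor.~\ref{maximal}, given Th.~\ref{sharp}]
Let $X\to Z_k$ be a contraction. Theorem \ref{main}, applied to the composition $X\to Y_k$, gives $X\cong X'\times F$. The general $\{x\}\times F$ maps to a point of $Z_k$, so $X\to Z_k$ factors through a birational morphism $X'\to Z_k$. This is an isomorphism, because $Z_k$ is smooth and $\rho_{X'}\leq k+2=\rho_{Z_k}$.
\end{proof}

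\section{The examples}
\subsection{Example \ref{e2}}
The variety $N$ is the space of semistable configurations as in \S\ref{prel}, with $r+1$ flags. It is a normal Fano variety of dimension $n+1$ with $\Cl(N)\cong\mathbb{Z}^{k+2}$. It is smooth outside the strictly semistable points, which are finite in number \cite{Bauer,Mukai,AFKM}.

\begin{lemma}\label{free}
The class $L$ is Cartier, ample, and base point free.
\end{lemma}

\begin{proof}
For $k\leq n+2$, the class $L$ is induced by $\ol(1,\dots,1)$, and at each semistable point some invariant section does not vanish. For $\C^*$ one takes a monomial of weight zero. For $\mathrm{PGL}_2$ one divides the flags into pairs of distinct points and takes the product of their differences.

Let $k=n+3$. Let $c\colon\Sigma\to\pr^1$ be the double cover branched at the $n+4$ marked points, with ramification points $w_i$. To a semistable configuration one associates the semistable bundle
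$$\mathcal{V}=\ker\Bigl(c^*V\longrightarrow\bigoplus_i(V_{p_i}/z_i)\otimes\ol_{w_i}\Bigr),$$
whose determinant is fixed and has even degree. After a twist, this defines a morphism from $N$ to the moduli space of semistable rank $2$ bundles on $\Sigma$ with trivial determinant \cite[Th.~2.1]{Kumar}. The determinant line bundle of that space is globally generated \cite{Raynaud,Beauville}; let $\Theta$ be its pullback.

When one flag $z_i$ varies, $\mathcal{V}$ runs through the kernels of the length one quotients at $w_i$ of a fixed bundle. So $\Theta$, the inverse of the determinant of cohomology, has degree $1$ on this curve. The elementary transformation at $p_i$ replaces $\mathcal{V}$ by $\mathcal{V}(-w_i)$, so the same holds when the transformed flag varies.

The general curves of these $2(n+4)$ families lie in the stable locus and have trivial normal bundle. As in Prop.~\ref{fibr}$(a)$, the classes $-K_N,x_1,\dots,x_{n+4}$ form a basis of $\Cl(N)\otimes\Q$, and the curves span the dual space. Hence $2\Theta\sim-K_N$ and $L\sim\Theta$. In all cases $L$ is ample because $N$ is Fano.
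\end{proof}

\begin{proof}[Proof of Th.~\ref{sharp}]
By Lemma \ref{free}, $Z=Z_k$ is smooth and lies in the stable locus. By adjunction $-K_Z=L_{|Z}$, so $Z$ is Fano. On a normal projective variety of dimension at least $4$, restriction to a general member of an ample base point free linear system is an isomorphism on class groups \cite[Th.~1]{RS}. Thus $\rho_Z=k+2$.

Forgetting the last flag maps the stable locus of $N$ to $Y=Y_k$. Over the complement $Y^0$ of the planes this is a $\pr^1$-bundle, and $L$ has degree $1$ on its fibers. So $Z\to Y$ is a birational morphism. By Steps \ref{codim} and \ref{unique}, its center $A$ is irreducible of codimension $2$ and lies in $Y^0$.

The pushforward of $L$ to $Y^0$ is a rank $2$ bundle $\mathcal{E}$ generated by $H^0(N,L)$, and $-K_N\sim 2L$ gives $\det\mathcal{E}=-K_{Y^0}$. Hence $A$ is the smooth zero locus of a general section of $\mathcal{E}$, we have $K_A\sim 0$, and $Z$ is the blow-up of $Y$ along $A$.

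A contraction of a product of Fano manifolds is a product of contractions. If $Z$ were a product, then so would be $Y$, and $\rho_B=1$ would force $Y\cong\pr^1\times B$ over $B$. This is impossible because there are special fibers.

Finally let $k=n+3$. Write $H=-K_Z$, and let $P$ be the real span of the classes $x_i$ on $Z$. Pairs of elementary transformations act on $N$ and preserve $|L|$. Therefore intersection numbers on $Z$ are invariant under changing the signs of any two $x_i$. It follows that
$$H^{n-1}\cdot x=0\quad\text{and}\quad H^{n-3}\cdot x\cdot y\cdot z=0\qquad\text{for all }x,y,z\in P.$$
By the Hodge index theorem, the form $H^{n-2}\cdot x\cdot y$ is negative definite on $P$.

A prime divisor has class proportional to $H+y$ for some $y\in P$. Suppose that $aH+x$, with $x\in P$, is numerically trivial on it. For all $z\in P$ we have
$$0=(aH+x)\cdot(H+y)\cdot z\cdot H^{n-3}=(ay+x)\cdot z\cdot H^{n-2},$$
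so $x=-ay$. Replacing $z$ by $H$ gives $a(H^n-y^2\cdot H^{n-2})=0$, hence $a=0$ and $x=0$. Thus $\delta_Z=0$.
\end{proof}

The last computation also gives $\delta_{Y_{n+3}}=0$.

\begin{remark}\label{four}
The proof applies unchanged when $n=4$. Then $Z_k$ is birational to a cubic $4$-fold with $k+1$ nodes, and $A$ is a K3 surface. For $k=5$ we recover the K3 family with $\rho=7$ of \cite{CS}. For $k=6,7$ we obtain $\rho=8,9$, whereas \cite[Th.~1.11]{CS} allows the K3 case only for $\rho=7$. We have not traced the origin of this discrepancy; our arguments do not use that classification.
\end{remark}

\subsection{Numerical invariants}
Let $k=n+3$. The Verlinde formula \cite[Th.~7.2]{SX} gives
$$h^0(N,dL)=\frac1{d+1}\sum_{j=0}^{d}\Bigl(\sin\frac{(2j+1)\pi}{2d+2}\Bigr)^{-(n+2)}.$$
The case $d=1$ yields $h^0(Z,-K_Z)=2^{m+1}-1$. The leading term shows that $K_Z^n=L^{n+1}$ is the coefficient of $u^{n+1}/(n+1)!$ in $\tan u$. Table \ref{table} lists the first cases.

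\begin{table}[!htbp]
\caption{The Fano manifolds $Z_{n+3}$}\label{table}
$$\begin{array}{|c|c|c|c|c|}
\hline
\rule{0pt}{2.5ex} n & \rho & \delta & K^n & h^0(-K)\\
\hline\hline
6 & 11 & 0 & 272 & 15\\
\hline
8 & 13 & 0 & 7936 & 31\\
\hline
10 & 15 & 0 & 353792 & 63\\
\hline
\end{array}$$
\end{table}

\end{document}
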